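\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zpos}{\mathbb{Z}_{>0}}
\newcommand{\Znn}{\mathbb{Z}_{\geq 0}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[The trichotomy for Mordell--Schinzel surfaces]
{An elementary proof of the trichotomy for positive integral points
on Mordell--Schinzel surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

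\begin{document}

\begin{abstract}
De Saint Germain and Zhang used generalised cluster algebras to prove a
trichotomy for the positive integral points on $xyz = G(x,y)$, where $G$
has nonnegative integer coefficients and nonzero constant term. We give a
short self-contained proof of their full theorem, including its
assertions on Zariski density and orbits. The tools are Gauss's lemma,
a convexity estimate and Vieta jumping.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Mordell--Schinzel surfaces}
A polynomial $G \in \Z[x,y]$ defines the Mordell--Schinzel surface
\[
    Y_G = (xyz = G(x,y)) \subset \A^3_\Z .
\]
Its points with three positive integer coordinates form the set
$Y_G(\Zpos)$. The automorphisms of $Y_G$ over $\Z$ that map this set
onto itself form the group $\Aut_\Z^+(Y_G)$. We put
\[
    A(x) = G(x,0), \qquad B(y) = G(0,y), \qquad c = G(0,0),
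\]
and always assume $c \neq 0$. The \emph{bidegree} of $G$ is
$(m,n) = (\deg A, \deg B)$. The leading coefficients of $A$ and $B$ are
denoted by $a$ and $b$.

\subsection{Earlier work}
Mordell~\cite{Mor52} found a recursion that produces integral points on
$xyz = ax^3 + by^3 + c$. Schinzel~\cite{Sch15} completed the argument
and extended it to many other $G$. Koll\'ar--Li~\cite{KL24} showed that
$Y_G(\Z)$ is infinite in bidegree $(3,3)$, using isomorphisms from
Koll\'ar--Villalobos-Paz~\cite{KVP24}. Monic equations of bidegree
$(2,2)$ were studied by Barnes~\cite{Bar53} and Mills~\cite{Mil53}.
Finiteness of $Y_G(\Zpos)$ was proved for various equations of bidegree
$(3,1)$, see for instance \cite{Moh77,ST15}, and Zhang~\cite{Zha25}
decided it for the family $G = x^m + y + 1$.

De Saint Germain--Zhang~\cite{dSGZ26} then treated all $G$ with
nonnegative coefficients. They realise the coordinate ring of the
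universal family as a generalised upper cluster algebra, using the
positivity results and greedy elements of
Burcroff--Lee--Mou~\cite{BLM25}, and they interpret positive integral
points as friezes of that algebra.

\subsection{Main results}
The purpose of this article is to prove their main theorem directly.

\begin{maintheorem}[{\cite[Theorem~A]{dSGZ26}}]\label{thm:main}
    Let $G \in \Znn[x,y]$ have bidegree $(m,n)$ and constant term
    $c \neq 0$. The set $Y_G(\Zpos)$ is
    \begin{enumerate}[label=(\roman*)]
        \item finite when $mn < 4$;
        \item infinite when $mn = 4$, and if in addition
        $abc^{m+n-4} = 1$, it is not Zariski dense and is a finite union
        of $\Aut_\Z^+(Y_G)$-orbits;
        \item Zariski dense when $mn > 4$.
    \end{enumerate}
\end{maintheorem}

Like the original, our proof of (i) gives an explicit bound on the number
of points. Our proof of (ii) also recovers the counting theorem of
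\cite{dSGZ26} in one further paragraph.

\begin{maintheorem}[{\cite[Theorem~C]{dSGZ26}}]\label{thm:count}
    Let $G$ be as in Theorem~\ref{thm:main}, with $mn = 4$ and
    $abc^{m+n-4} = 1$. For some $C_G > 0$, the number of points of
    $Y_G(\Zpos)$ with $\max(x,y) \leq N$ is $C_G \log N + O_G(1)$.
\end{maintheorem}

\begin{remark*}
    The case $c = 0$ is reduced to Theorem~\ref{thm:main} in
    \cite[\S5.3]{dSGZ26} by elementary substitutions. We do not repeat
    that reduction.
\end{remark*}

\subsection{Proof overview and organization}\label{ss:overview}
Write $G = A(x) + B(y) - c + xyH(x,y)$ with $H \in \Z[x,y]$. Replacing
$z$ by $z - H(x,y)$ is an isomorphism over $\Z$ from $Y_G$ to
$Y_{A+B-c}$ that fixes $x$ and $y$. It preserves positive integral
points in both directions, because on either surface $x,y > 0$ forces
$z > 0$. We therefore assume from now on that $G$ is \emph{pure}:
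\[
    G = A(x) + B(y) - c, \qquad A, B \in \Znn[T], \qquad
    A(0) = B(0) = c > 0 .
\]
We may also interchange $x$ and $y$. We write $a_i$ and $b_i$ for the
coefficients of $T^i$ in $A$ and $B$.

In Section~\ref{sec:construction}, we construct points
$P_k \in Y_G(\Zpos)$ by running a recurrence
$x_{j-1}x_{j+1} = E_j(x_j)$ backwards from $x_k = x_{k+1} = 1$. This
plan goes back to Mordell and Schinzel, and the unitary friezes of
\cite{dSGZ26} follow it too. The difficulty is to show that $P_k$ is
integral. We divide each $E_j$ by its content. Every divisibility we
need is then visible up to an integer factor, and Gauss's lemma removes
that factor. This step takes the place of the cluster-algebraic part of
\cite{dSGZ26}. Positivity of Laurent coefficients is never needed.

The Laurent property that we use (Lemma~\ref{lem:laurent}) is a special
case of the Caterpillar Lemma of
Fomin--Zelevinsky~\cite[Theorem~2.1]{FZ02}, and removing common factors
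is part of the mutation rule of Lam--Pylyavskyy~\cite{LP16}. We prove it
from scratch, with a congruence that is standard in this subject;
compare \cite[\S3.2]{dSGZ26}, which follows \cite{KVP24}, and
\cite[Theorem~4.1]{GR18}.

In Section~\ref{sec:density}, we prove (i) by a divisibility argument of
classical type. We then observe that the logarithms of the $x_j$,
suitably weighted, form a convex sequence when $mn \geq 4$, which gives
infinitude. For density we keep the idea of \cite[\S5.4]{dSGZ26} that
$\log y/\log x$ has an irrational limit along the constructed points,
and we conclude by comparing monomials.

In Section~\ref{sec:orbits}, we show that the two families in the second
half of (ii) have a common model over $\Z$ that is quadratic in two of
its variables. In bidegree $(4,1)$, the third variable is the invariant
$\Omega$ of \cite[\S6.2]{dSGZ26}, and the equation of the model is one
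of the expressions for $\Omega$ given there. One descent in the manner
of Barnes and Mills then treats both families, with no need for
companion surfaces.

\section{Construction of positive integral points}
\label{sec:construction}
In this section, we assume $m,n \geq 1$ and construct the points $P_k$.

\subsection{Primitive exchange polynomials}
A polynomial or Laurent polynomial over $\Z$ is \emph{primitive} if it is
nonzero modulo every prime. Let $\Lambda = \Z[s^{\pm1},t^{\pm1}]$. Since
$\Lambda/p\Lambda$ is a domain for each prime $p$, products of primitive
elements are primitive, and Gauss's lemma holds in the form
\begin{equation}\label{eq:gauss}
    f \text{ primitive}, \quad r \in \Zpos, \quad f \mid rg
    \quad\Longrightarrow\quad f \mid g
    \qquad (f, g \in \Lambda).
\end{equation}
Indeed, if $fh = rg$, each prime factor of $r$ divides $h$ and can be
cancelled.

For nonzero $f \in \Znn[T]$, let $\operatorname{pp}(f)$ be $f$ divided by
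the greatest common divisor of its coefficients. Put $d_j = m$ for even
$j$ and $d_j = n$ for odd $j$. Define $E_0 = \operatorname{pp}(A)$,
$E_1 = \operatorname{pp}(B)$ and
\begin{equation}\label{eq:E}
    E_{j+2}(T) =
    \operatorname{pp}\bigl(T^{d_j} E_j(E_{j+1}(0)/T)\bigr)
    \qquad (j \geq 0).
\end{equation}
By induction, $E_j \in \Znn[T]$ is primitive of degree $d_j$, and
$E_j(0) > 0$.

\begin{lemma}\label{lem:laurent}
    For each $k \geq 0$, there are $X_{-1}, \ldots, X_{k+2} \in \Lambda$
    with $X_k = s$ and $X_{k+1} = t$, such that $X_0$ and $X_1$ are
    primitive and
    \begin{equation}\label{eq:X}
        X_{j-1}X_{j+1} = E_j(X_j) \qquad (0 \leq j \leq k+1).
    \end{equation}
\end{lemma}

\begin{proof}
    Set $X_{k+2} = E_{k+1}(t)/s$. We construct the other terms by
    descending induction, along with the property
    \begin{equation}\tag{$*_j$}
        \text{for each prime $p$, the reductions
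        $\overline X_j, \overline X_{j+1}$ generate the field
        $\F_p(s,t)$.}
    \end{equation}
    Clearly $(*_k)$ holds. Note that $(*_j)$ makes
    $\overline X_j, \overline X_{j+1}$ algebraically independent over
    $\F_p$. In particular, it makes $X_j$ and $X_{j+1}$ primitive.

    Let $0 \leq j \leq k$, and suppose that $X_j, \ldots, X_{k+2}$ have
    been constructed and that $(*_j)$ holds. We claim that
    $X_{j+1} \mid E_j(X_j)$. For $j = k$, this holds because $t$ is a
    unit. For $j < k$, write $d = d_j$, $q = E_{j+1}(0)$ and
    $E_j = \sum_i e_iT^i$. By \eqref{eq:E}, we have
    $\sum_i e_iq^iT^{d-i} = rE_{j+2}(T)$ for some $r \in \Zpos$.
    Modulo $X_{j+1}$, the relations \eqref{eq:X} of indices $j+1$ and
    $j+2$ read $X_jX_{j+2} \equiv q$ and $E_{j+2}(X_{j+2}) \equiv 0$.
    Hence
    \[
        q^dE_j(X_j)
        \equiv \sum_i e_iq^iX_j^i(X_jX_{j+2})^{d-i}
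        = rX_j^dE_{j+2}(X_{j+2})
        \equiv 0 \pmod{X_{j+1}},
    \]
    and \eqref{eq:gauss} proves the claim.

    Put $X_{j-1} = E_j(X_j)/X_{j+1} \in \Lambda$. Modulo any prime $p$,
    we have
    $\overline X_{j-1}\overline X_{j+1}
    = \overline E_j(\overline X_j) \neq 0$,
    since $E_j$ is primitive and $\overline X_j$ is transcendental over
    $\F_p$. Thus
    $\overline X_{j+1} \in \F_p(\overline X_{j-1}, \overline X_j)$,
    which gives $(*_{j-1})$.
\end{proof}

\subsection{Specialisation}

\begin{proposition}\label{prop:points}
    For each $k \geq 0$, there are $x_0, \ldots, x_{k+1} \in \Zpos$ with
    \begin{equation}\label{eq:x}
        x_k = x_{k+1} = 1, \qquad
        x_{j-1}x_{j+1} = E_j(x_j) \quad (1 \leq j \leq k),
    \end{equation}
    and $P_k := \bigl(x_0, x_1, G(x_0,x_1)/(x_0x_1)\bigr)$ lies in
    $Y_G(\Zpos)$.
\end{proposition}

\begin{proof}
    Take the $X_j$ of Lemma~\ref{lem:laurent}. By \eqref{eq:X} for
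    $j = 0$ and $j = 1$, we have $X_1 \mid A(X_0)$ and
    $X_0 \mid B(X_1)$. So $X_0X_1$ divides both terms on the right of
    \[
        cG(X_0,X_1) = A(X_0)B(X_1) - (A(X_0) - c)(B(X_1) - c).
    \]
    By \eqref{eq:gauss}, $X_0X_1$ divides $G(X_0,X_1)$ in $\Lambda$.
    Now evaluate at $s = t = 1$. The integers $x_j = X_j(1,1)$ satisfy
    \eqref{eq:x} and $x_0x_1 \mid G(x_0,x_1)$. They are positive by
    descending induction in \eqref{eq:x}, and then $G(x_0,x_1) > 0$.
\end{proof}

The integers $x_j$ depend on $k$, but the polynomials $E_j$ do not.

\begin{example}
    For $G = 2x^2 + y^2 + 2$, the polynomials $E_0, \ldots, E_3$ are
    $T^2+1$, $T^2+2$, $T^2+4$, $T^2+8$. Taking $k = 3$ gives
    $(x_4, \ldots, x_0) = (1,1,9,85,803)$ and $P_3 = (803,85,19)$.
\end{example}

\section{Finiteness and Zariski density}\label{sec:density}
In this section, we prove parts (i) and (iii) of Theorem~\ref{thm:main}
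and the infinitude in part (ii).

\subsection{Finite type}

\begin{proposition}\label{prop:finite}
    The set $Y_G(\Zpos)$ is finite whenever $mn < 4$.
\end{proposition}

\begin{proof}
    We may assume $n \leq m$. Let $(x,y,z) \in Y_G(\Zpos)$. If $n = 0$,
    then $xyz = A(x)$, so $x \mid c$ and $y \mid A(x)$. This leaves at
    most $cA(c)$ points.

    Otherwise $n = 1$ and $m \leq 3$, so $xyz = A(x) + by$. The integer
    $u = yz - a_1 - a_2x - a_3x^2$ satisfies $xu = by + c$, so it is
    positive. Multiplying this relation by $z$ and substituting for $yz$
    gives
    \[
        x(zu - ba_2 - ba_3x) = w, \qquad
        \text{where } w = cz + bu + ba_1 > 0 .
    \]
    Thus $x \leq w$, and
    \[
        zu = w/x + ba_2 + ba_3x \leq (1 + ba_3)w + ba_2
        \leq K\max(z,u)
    \]
    with $K = (1 + ba_3)(b + c + ba_1) + ba_2$. Therefore $z \leq K$ or
    $u \leq K$.

    Now use $y(xz - b) = A(x)$. Reducing $z^3A(x)$ modulo $xz - b$ shows
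    that $xz - b$ divides the positive integer $z^3A(b/z)$. Reducing
    $u^3A(x)$ modulo $y$, where $xu \equiv c$, shows that $y$ divides
    the positive integer $u^3A(c/u)$. Each of the pairs $(z, xz - b)$
    and $(u,y)$ determines the point. Hence
    $\#Y_G(\Zpos) \leq K^4(A(b) + A(c))$.
\end{proof}

\subsection{Infinite type}
Suppose that $\rho := \sqrt{mn} \geq 2$. For the sequence of
Proposition~\ref{prop:points}, set $L_j = \sqrt{d_j}\,\log x_j \geq 0$.
We have $x^{d_j} < E_j(x) \leq E_j(1)x^{d_j}$ for all $x \geq 1$. Taking
logarithms in \eqref{eq:x} and multiplying by $\sqrt{d_{j+1}}$ therefore
gives, for $1 \leq j \leq k$,
\begin{equation}\label{eq:L}
    L_{j-1} + L_{j+1} = \rho L_j + \delta_j, \qquad
    0 < \delta_j \leq \sqrt{d_{j+1}}\,\log E_j(1).
\end{equation}

\begin{proposition}\label{prop:infinite}
    If $mn \geq 4$, then $L_0 > L_1 > \cdots > L_k = L_{k+1} = 0$ and
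    $x_0 > k/2$. In particular, $Y_G(\Zpos)$ is infinite.
\end{proposition}

\begin{proof}
    By \eqref{eq:L}, we have $L_{j-1} - L_j > L_j - L_{j+1}$ for
    $1 \leq j \leq k$. Since $L_k = L_{k+1} = 0$, the first assertion
    follows. Hence
    $x_0 > x_2 > \cdots > x_{2\lfloor k/2\rfloor} \geq 1$, and so
    $x_0 > k/2$.
\end{proof}

\subsection{Indefinite type}

\begin{proposition}\label{prop:dense}
    If $mn > 4$, then the points $P_k$ are Zariski dense in $Y_G$.
\end{proposition}

\begin{proof}
    Write $\rho = \lambda + \lambda^{-1}$ with $\lambda > 1$, and put
    $D_j = L_{j+1} - \lambda^{-1}L_j$. Then \eqref{eq:L} becomes
    $D_j = \lambda D_{j-1} + \delta_j$. For $1 \leq r \leq k$, it
    follows that
    \[
        D_0 = \lambda^{-r}D_r - \sum_{j=1}^r \lambda^{-j}\delta_j .
    \]
    By Proposition~\ref{prop:infinite}, both $L_r$ and $L_{r+1}$ lie in
    $[0,L_0]$, so $|D_r| \leq L_0$. By \eqref{eq:L}, the sum is bounded
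    by a constant $C_r$ that does not depend on $k$. Dividing by $L_0$
    gives
    \[
        \bigl|L_1/L_0 - \lambda^{-1}\bigr|
        \leq \lambda^{-r} + C_r/L_0 .
    \]
    As $k \to \infty$, we have $L_0 \to \infty$. Since $r$ is arbitrary,
    $L_1/L_0 \to \lambda^{-1}$, that is,
    \[
        \frac{\log x_1}{\log x_0} \longrightarrow
        \theta := \frac{\sqrt{m/n}}{\lambda}
        = \frac{mn - \sqrt{(mn-2)^2 - 4}}{2n}.
    \]
    No two positive squares differ by $4$, so $\theta$ is irrational.

    Let $F \in \C[x,y]$ be nonzero. At $P_k$, the monomial $x^iy^j$ has
    the value $x_0^{\,i + \theta j + o(1)}$, and distinct monomials have
    distinct exponents $i + \theta j$. As $x_0 \to \infty$, one term of
    $F$ dominates all the others, so $F(x_0,x_1) \neq 0$ for large $k$.
    The pairs $(x_0,x_1)$ are thus Zariski dense in the plane.

    Finally, $Y_G$ is irreducible, since $xyz - G$ is linear in $z$ and
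    $c \neq 0$ makes $xy$ and $G$ coprime. Its open subset $xy \neq 0$
    contains every $P_k$ and projects isomorphically onto the subset
    $xy \neq 0$ of the plane. The proposition follows.
\end{proof}

\section{Orbits in affine type}\label{sec:orbits}
In this section, we assume $mn = 4$ and $abc^{m+n-4} = 1$. After
interchanging $x$ and $y$ if necessary, either $(m,n) = (2,2)$ and
$a = b = 1$, or $(m,n) = (4,1)$ and $a = b = c = 1$.

\subsection{A common quadratic model}
Given $\alpha, \beta, \gamma \in \Znn$ and $\epsilon \in \{0,1\}$ with
$\gamma + \epsilon > 0$, let $S \subset \A^3_\Z$ be the surface
\begin{equation}\label{eq:S}
    xuv = x^2 + u^2 + \alpha x + \beta u + \gamma + \epsilon v .
\end{equation}

\begin{lemma}\label{lem:model}
    The surface $Y_G$ is isomorphic over $\Z$ to a surface $S$ of this
    form, by a map that carries $Y_G(\Zpos)$ onto $S(\Zpos)$.
\end{lemma}

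\begin{proof}
    In bidegree $(2,2)$, take $(u,v) = (y,z)$ and
    $(\alpha,\beta,\gamma,\epsilon) = (a_1,b_1,c,0)$.

    In bidegree $(4,1)$, put $Q = x^2 + a_3x + a_2$, so that
    $G = x^2Q + a_1x + y + 1$. Let $W \subset \A^5_\Z$ be the zero scheme
    of
    \begin{align*}
        R_1 &= xu - y - 1, & R_2 &= yz - u - a_1 - xQ, \\
        R_3 &= zu - v - Q, & R_4 &= xv - z - u - a_1 .
    \end{align*}
    Because $zR_1 + R_2 = xR_3 + R_4$, either one of $R_2$ and $R_4$ may
    be omitted.

    Omit $R_4$, and eliminate $u, v$ using $R_2, R_3$. Then $R_1$ becomes
    $xyz - G$, so $W \cong Y_G$. Alternatively, omit $R_2$, and eliminate
    $y, z$ using $R_1, R_4$. Then $R_3 = 0$ becomes \eqref{eq:S} with
    $(\alpha,\beta,\gamma,\epsilon) = (a_3,a_1,a_2,1)$, so $W \cong S$.

    On $W$, if $x,y,z > 0$, then $R_1$ gives $u > 0$ and $R_4$ gives
    $v > 0$. If $x,u,v > 0$, then $R_3$ gives $z > 0$ and $R_2$ gives
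    $y > 0$.
\end{proof}

\subsection{Descent}
Exchanging the two roots of \eqref{eq:S} in $x$, or in $u$, defines
involutions $\sigma_1(x,u,v) = (x',u,v)$ and $\sigma_2(x,u,v) = (x,u',v)$
of $S$ over $\Z$. Here $x' = uv - \alpha - x$ and $u' = xv - \beta - u$,
and
\begin{equation}\label{eq:vieta}
    xx' = u^2 + \beta u + \gamma + \epsilon v, \qquad
    uu' = x^2 + \alpha x + \gamma + \epsilon v .
\end{equation}
By \eqref{eq:vieta}, the group $\Gamma = \langle\sigma_1,\sigma_2\rangle$
preserves $S(\Zpos)$. It also fixes $v$.

\begin{proposition}\label{prop:orbits}
    The set $S(\Zpos)$ is a finite union of $\Gamma$-orbits, and it is
    not Zariski dense.
\end{proposition}

\begin{proof}
    Rewrite \eqref{eq:S} as
    \begin{equation}\label{eq:S2}
        (v-2)xu = (x-u)^2 + \alpha x + \beta u + \gamma + \epsilon v .
    \end{equation}
    This shows that $v \geq 3$ on $S(\Zpos)$. Each orbit contains a point
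    at which $x + u$ is least, so it suffices to show that there are
    finitely many such points. By the symmetry
    $(x,\alpha) \leftrightarrow (u,\beta)$, we need only consider those
    with $u \leq x$.

    Minimality gives $x \leq x'$. By \eqref{eq:vieta},
    \[
        (x-u)^2 \leq x^2 - u^2 \leq \beta u + \gamma + \epsilon v .
    \]
    Substitute this in \eqref{eq:S2} and use
    $2\epsilon v \leq 2(v-2) + 4$ to obtain
    \[
        (v-2)(xu-2) \leq \alpha x + 2\beta u + 2\gamma + 4 \leq Cx,
        \qquad C = 2(\alpha + \beta + \gamma + 2).
    \]
    If $xu \geq 3$, then $xu - 2 \geq xu/3$, so $(v-2)u \leq 3C$. This
    leaves finitely many pairs $(u,v)$, each with at most two values of
    $x$. If $xu \leq 2$, there are finitely many pairs $(x,u)$, and each
    determines $v$ through
    \[
        v(xu - \epsilon) = x^2 + u^2 + \alpha x + \beta u + \gamma > 0 .
    \]

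    Since $v$ is constant on orbits, $S(\Zpos)$ lies in finitely many
    fibres of $v$. These do not cover $S$, because the last equation with
    $u = 1$ and $x \to \infty$ shows that $v$ is unbounded on $S(\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By \S\ref{ss:overview}, we may take $G$ pure. Parts (i) and (iii) are
    Propositions~\ref{prop:finite} and~\ref{prop:dense}. The infinitude
    in (ii) is Proposition~\ref{prop:infinite}. When $mn = 4$ and
    $abc^{m+n-4} = 1$, Lemma~\ref{lem:model} identifies $\Gamma$ with a
    subgroup of $\Aut_\Z^+(Y_G)$, and Proposition~\ref{prop:orbits} gives
    the rest of (ii).
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
    Let $\tau = \sigma_2\sigma_1$. It generates a subgroup of index at
    most $2$ in $\Gamma$, so the nonempty set $S(\Zpos)$ is a finite
    union of $\tau$-orbits. Fix one of them, say
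    $\{\tau^jP : j \in \Z\}$, and let $v \geq 3$ be its third coordinate.
    On the $(x,u)$-plane, $\tau$ is affine with linear part
    $\bigl(\begin{smallmatrix} -1 & v \\ -v & v^2-1
    \end{smallmatrix}\bigr)$.
    This matrix has eigenvalues $\eta^{\pm1}$ with $\eta > 1$, and no
    eigenvector lies on a coordinate axis. Write
    \[
        \tau^jP = P_* + \eta^je_+ + \eta^{-j}e_-,
    \]
    where $P_*$ is the fixed point of $\tau$ and each of $e_\pm$ is zero
    or an eigenvector. If one of $e_\pm$ were zero, the integral points
    $\tau^jP$ would converge to $P_*$ in one direction, forcing
    $P = P_*$. Then $x' = x$ and $u' = u$, and \eqref{eq:vieta} would
    give both $x^2 > u^2$ and $u^2 > x^2$.

    Hence the points $\tau^jP$ are distinct, and both $\log x$ and
    $\log u$ equal $|j|\log\eta + O(1)$ at $\tau^jP$. In
    Lemma~\ref{lem:model}, we have $y = u$ if $\epsilon = 0$ and
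    $y = xu - 1$ if $\epsilon = 1$. So
    $\log\max(x,y) = (1+\epsilon)|j|\log\eta + O(1)$, and the orbit
    contributes $2\log N/((1+\epsilon)\log\eta) + O(1)$ points. Summing
    over the orbits proves the theorem.
\end{proof}

\end{document}
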